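\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathbb{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}

\title{How wrong are all models?\\ Exact limits of distribution-free model falsification\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

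\begin{document}
\maketitle

\begin{abstract}
To reject a model class, or to confirm that a fitted model is nearly the best in its class, we need a lower confidence bound on the smallest risk the class can achieve. How large can this bound be if it must be valid for every distribution? We give the exact answer for data with Gaussian covariates when the sample size $n$ is proportional to the dimension $d$. It is a variational formula that covers multi-index classes with bounded equicontinuous losses, including neural networks with bounded weights. The formula gives a measure of model class complexity at which falsification has a sharp phase transition, and this measure differs from the interpolation capacity. For example, linear classifiers become falsifiable at $n=d$, although they interpolate the data up to at least $n=2d$. For least squares and logistic regression, the best bound jumps at $n=d$ from zero to the true model class risk. The main step is to show that arbitrary distributions can conceal a good model no better than those that are Gaussian outside a subspace of fixed dimension.
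\end{abstract}

\section{Introduction}

When a fitted model predicts poorly, the fault may lie with the fit or with the model class $\F$ from which it was chosen. The quantity that separates these explanations is the \emph{model class risk} $R_P(\F)=\inf_{f\in\F}R_P(f)$, where $R_P(f)$ is the expected loss of $f$ under the data distribution $P$. A holdout set gives an upper bound on it. A lower bound is a statement about every model in the class at once, and is much harder to obtain.

\citet{MLB} studied lower bounds that are valid for all distributions. They showed that a positive bound is available whenever $\F$ fails to interpolate the $n$ observations, and that none is available if $\F$ can interpolate $\gg n^2$ observations. Between these extremes the interpolation capacity does not decide the matter, and they asked whether another measure of complexity gives a phase transition.

A sharp answer has been missing even for linear classifiers with Gaussian covariates. The relevant scale there is $n\asymp d$, and at this scale the two general tools give limited information.
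\begin{itemize}
\item The training error yields a valid lower bound, but overfitting biases it by a constant amount. With random labels it is zero until $n\approx2d$.
\item A particular mixture of distributions that resembles $P$ yields a hardness result. To show that such a result is sharp, one needs a procedure that defeats all other mixtures, including those built from discrete distributions or distributions with strongly dependent coordinates.
\end{itemize}

In this paper we close the gap for Gaussian covariates and models that depend on a bounded number of linear projections. We find the limiting value of the best distribution-free lower bound at each ratio $n/d$, together with a procedure that attains it. Gaussianity describes only the distribution at which we measure the size of the bound. Validity is required, and proved, for all distributions and all sample sizes.

\paragraph{Outline.} Section~\ref{sec:setup} formulates the question and summarizes the answer. Section~\ref{sec:main} contains the general results, and Section~\ref{sec:examples} applies them to linear models and neural networks. Section~\ref{sec:discussion} discusses related work and limitations. The longer proofs are in the Appendix.

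\section{Problem formulation and background}\label{sec:setup}

\subsection{Setting and notation}

We write $\gamma_p$ for the standard Gaussian law on $\R^p$, $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|$ for the operator norm. The set of $p\times k$ matrices with orthonormal columns is $\St_{p,k}$, and integrals over it are against the uniform distribution. Limits are taken as $d\to\infty$ with $n/d\to\tau\in(0,\infty)$. Spaces of distributions carry the weak topology.

Fix integers $k_0\ge0$ and $k\ge1$. A data point consists of covariates $(X^0,X)\in\R^{k_0}\times\R^d$ and a response $Y$ in a closed set $\mathcal Y\subseteq\R$. Put $S=(X^0,Y)$. We evaluate procedures at
\[
P:\qquad (X,S)\sim\gamma_d\otimes\mu,
\]
where $\mu$ is any fixed law under which $X^0\sim\gamma_{k_0}$. Up to a rotation, this is the general Gaussian design in which the response depends on $k_0$ directions.

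For a set $\G$ of measurable functions $\R^k\to\R$, define the \emph{multi-index class}
\[
\F^{(p)}=\{x\mapsto g(W^\top x):g\in\G,\ W\in\St_{p,k}\},\qquad \F=\F^{(k_0+d)}.
\]
Weights that are not orthonormal are covered by absorbing $(W^\top W)^{1/2}$ into $g$. Thus $\F$ may be the linear predictors, or the networks of any depth with $k$ units in the first layer. Given a loss $\ell\ge0$, we set $R_Q(f)=\E_Q\,\ell(f(X^0,X),Y)$ and $R_Q(\F)=\inf_{f\in\F}R_Q(f)$.

For a distribution $Q$ and $V\in\St_{d,k}$, let $Q_V$ be the law of $(V^\top X,S)$. For a law $q$ of a pair $(T,S)$ with $T\in\R^k$, let $r(q)=R_q(\F^{(k_0+k)})$, where the covariates are now $(X^0,T)$. The function $r$ does not depend on $d$, and
\begin{equation}\label{eq:reduce}
R_Q(\F)=\inf_{V\in\St_{d,k}}r(Q_V).
\end{equation}
We write $\underline r$ for the lower semicontinuous envelope of $r$.

\subsection{Key question: how much risk can be certified?}

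As in \citet{MLB}, a possibly randomized function $\hat L_\alpha$ of $n$ i.i.d.\ observations is a \emph{valid} lower bound if
\[
\P_Q\{R_Q(\F)\ge\hat L_\alpha\}\ge1-\alpha\qquad\text{for every distribution }Q.
\]

\begin{definition}\label{def:cert}
A number $\rho$ is \emph{attainable} if, for all $\alpha\in(0,1)$ and $\eps>0$, there are valid lower bounds with $\P_P\{\hat L_\alpha\ge\rho-\eps\}\to1$. It is a \emph{barrier} if, for every $\eps>0$, the quantity
\begin{equation}\label{eq:barrier}
\limsup_{d\to\infty}\ \sup_{\hat L_\alpha\textnormal{ valid}}\P_P\{\hat L_\alpha>\rho+\eps\}
\end{equation}
is less than $1$ for every $\alpha\in(0,1)$ and tends to $0$ as $\alpha\to0$. A number with both properties is the \emph{certifiable risk}.
\end{definition}

No attainable number exceeds a barrier, so the certifiable risk is unique if it exists. Like the hardness results of \citet{MLB}, the definition is pointwise in $P$. A procedure may use $P$ as a working guess, but it must remain valid when the guess is wrong.

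\subsection{Overview of contributions}

We define a convex compact set $\K_\tau$ of laws of $(T,S)$ by a family of entropy inequalities in dimension $k$. Our findings are as follows.
\begin{enumerate}[(i)]
\item \textbf{What the data can exclude.} There is one test, the same for all $\G$ and all losses, that $P$ passes. Any other distribution that passes it has all of its projections $Q_V$ close to $\K_\tau$.
\item \textbf{What the data cannot exclude.} Each law in a dense subset of $\K_\tau$ can be hidden in a random direction so that no test reliably detects it.
\item \textbf{The exact limit.} Consequently, if $r$ is continuous, the certifiable risk exists and equals $\min_{q\in\K_\tau}r(q)$.
\end{enumerate}
We also solve the problem for unconstrained linear models, where $r$ is not continuous. Table~\ref{tab:linear} compares the result with the training error.

\begin{table}[ht]
\centering
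\begin{tabular}{llccc}
\hline
Loss & & $\tau<1$ & $1<\tau<2$ & $\tau>2$\\
\hline
Squared & training error & $0$ & $1-1/\tau$ & $1-1/\tau$\\
 & certifiable risk & $0$ & $1$ & $1$\\
Logistic & training error & $0$ & $0$ & positive\\
 & certifiable risk & $0$ & $\log2$ & $\log2$\\
Zero/one & training error & $0$ & $0$ & positive\\
 & certifiable risk & $0$ & \multicolumn{2}{c}{positive, given by \eqref{eq:zeroone}}\\
\hline
\end{tabular}
\caption{Linear predictors with labels uniform on $\{\pm1\}$ and independent of the covariates. The true model class risks are $1$, $\log 2$ and $1/2$.}\label{tab:linear}
\end{table}

\section{Information-theoretic limits: the certifiable risk}\label{sec:main}

\subsection{Defining quiet distributions}

For a random vector or matrix $A$ and a random variable $O$, let $D(A\mid O)$ be the expected Kullback--Leibler divergence of the conditional law of $A$ given $O$ from the standard Gaussian law. For $(T,S)\sim q$ and a symmetric $k\times k$ matrix $0\preceq M\prec I$, put
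\[
T_M=M^{1/2}T+(I-M)^{1/2}G,
\]
where $G\sim\gamma_k$ is independent of $(T,S)$, and define
\[
\Psi_q(M)=D(T_M\mid S),\qquad J(M)=-\tfrac12\bigl(\tr M+\log\det(I-M)\bigr)=\sum_{j\ge2}\frac{\tr M^j}{2j}.
\]

\begin{definition}
The law $q$ is \emph{quiet} at ratio $\tau$, written $q\in\K_\tau$, if $S\sim\mu$ under $q$ and
\[
\tau\,\Psi_q(M)\le J(M)\qquad\text{for all }0\preceq M\prec I.
\]
\end{definition}

To interpret this, suppose that $q$ is the law of the data along an unknown $V$. A guess for $V$ with squared correlation $M$ gives evidence $\Psi_q(M)$ against $P$ per observation, and $dJ(M)$ turns out to be the price of such a guess. The law is quiet if no guess pays for itself. For example, take $k=1$. If $T=0$ then $\Psi_q=J$, so $q$ is quiet exactly when $\tau\le1$. If $T\sim\mathcal N(0,1+\theta)$ independently of $S$, with $\theta\ge0$, then $q$ is quiet exactly when $\tau\theta^2\le1$, the familiar threshold for a spiked covariance.

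\begin{lemma}\label{lem:basic}
The set $\K_\tau$ is convex and compact, and contains $\gamma_k\otimes\mu$. Every $q\in\K_\tau$ has $\E[T\mid S]=0$, and $\sup_{q\in\K_\tau}\E_q|T|^2<\infty$.
\end{lemma}
\begin{proof}
The divergence is convex and lower semicontinuous. The Donsker--Varadhan inequality gives $\E|T_{I/2}|^2/4\le J(I/2)/\tau+(k/2)\log2$, and hence the moment bound and tightness. Finally, $\Psi_q(mI)\ge\frac m2\E|\E[T\mid S]|^2$, while $J(mI)=O(m^2)$ as $m\to0$.
\end{proof}

\subsection{A lower bound via Bayes factors}\label{sec:achieve}

For a density $\psi$ with respect to $\gamma_k\otimes\mu$, let
\[
\Lambda(\psi)=\int_{\St_{d,k}}\prod_{i=1}^n\psi(W^\top X_i,S_i)\,\mathsf dW.
\]
Choose compactly supported continuous functions $\phi_1,\phi_2,\dots$ of $(t,s)$ that are uniformly dense among all such functions, and let $\psi_m\propto e^{\phi_m}$ be the corresponding densities. Let $\bX$ be the matrix with rows $X_i$, and put
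\[
\Phi(x)=(xx^\top-I_d)/d,\qquad H=\bigl(\langle\Phi(X_i),\Phi(X_j)\rangle\bigr)_{i,j\le n}.
\]
Let $\hat\delta$ be the bounded Lipschitz distance from the empirical law of the $S_i$ to $\mu$. Our test passes on the event
\begin{equation}\label{eq:test}
\A=\Bigl\{\|H-I_n\|\le d^{-1/10},\quad \|\bX\|^2\le C_0n,\quad \hat\delta\le(\E_P\hat\delta)^{1/2},\quad \sum_{m\ge1}2^{-m}\Lambda(\psi_m)\le n\Bigr\},
\end{equation}
where $C_0=(2+\tau^{-1/2})^2$.

\begin{proposition}\label{prop:proj}
We have $P^n(\A)\to1$. Let $Q_d$ be any distributions with $Q_d^n(\A)\ge\alpha>0$ along a sequence $d\to\infty$, and let $V_d\in\St_{d,k}$. Then the laws $(Q_d)_{V_d}$ are tight, and all of their limit points lie in $\K_\tau$.
\end{proposition}

Here is the difficulty. The Bayes factor $\Lambda$ is designed for the \emph{planted} distributions
\[
P_{V,q}:\qquad X=VT+(I-VV^\top)G,\qquad (T,S)\sim q,\quad G\sim\gamma_d\text{ independent}.
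\]
A general $Q$ has $d-k$ further directions, which it could use to cancel the signal along $V$. We show that this cannot succeed. The first condition in \eqref{eq:test} forces quadratic forms in $X$ to concentrate under $Q$. This in turn yields a set of matrices $W$, of measure close to one, along which $Q$ behaves like the planted distribution. That set alone makes $\Lambda$ exponentially large unless $q$ is quiet, and the rest of the integral is nonnegative.

\begin{theorem}\label{thm:achieve}
For any $\G$, any loss and any $\alpha\in(0,1)$, let $\rho_d=\inf\{R_Q(\F):Q^n(\A)>\alpha\}$. Then $\hat L_\alpha=\rho_d\one_{\A}$ is valid for every $n$ and $d$, and
\[
\liminf_{d\to\infty}\rho_d\ \ge\ \min_{q\in\K_\tau}\underline r(q).
\]
In particular, the right-hand side is attainable.
\end{theorem}
\begin{proof}
The bound can fail only if $R_Q(\F)<\rho_d$ and $\A$ occurs, and for such $Q$ we have $Q^n(\A)\le\alpha$. By \eqref{eq:reduce}, choose $Q_d$ and $V_d$ with $Q_d^n(\A)>\alpha$ and $r((Q_d)_{V_d})\le\rho_d+1/d$. Apply Proposition~\ref{prop:proj} along a subsequence that realizes the lower limit.
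\end{proof}

\subsection{A matching hardness result}\label{sec:hard}

Let $\bar P_q=\int P_{V,q}^n\,\mathsf dV$ be the law of a sample with $q$ planted in a random direction.

\begin{proposition}\label{prop:contig}
For all $q$ in a dense subset of $\K_\tau$, the laws $\bar P_q$ and $P^n$ are mutually contiguous.
\end{proposition}

\begin{theorem}\label{thm:hard}
If $r$ is upper semicontinuous, then $\inf_{q\in\K_\tau}r(q)$ is a barrier.
\end{theorem}
\begin{proof}
Choose $q$ in the dense subset with $r(q)\le\inf_{\K_\tau}r+\eps$. By \eqref{eq:reduce}, every $P_{V,q}$ has model class risk at most $r(q)$. So any valid bound satisfies $\bar P_q\{\hat L_\alpha>r(q)\}\le\alpha$. The two directions of contiguity give the two claims about \eqref{eq:barrier}.
\end{proof}

The hypothesis holds if each function $(z,y)\mapsto\ell(g(z),y)$ is bounded and upper semicontinuous. If these functions are uniformly bounded and equicontinuous over $g\in\G$, then $r$ is continuous \citep{RR}, and the two theorems meet.

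\begin{corollary}[The exact limit]\label{cor:main}
If $r$ is continuous, the certifiable risk exists for every $\tau$ and equals
\[
\min_{q\in\K_\tau}r(q).
\]
For $\rho\ge0$, define the \emph{falsification capacity}
\[
\kappa(\rho)=\sup_{q:\ S\sim\mu,\ r(q)\le\rho}\ \ \inf_{0\prec M\prec I}\frac{J(M)}{\Psi_q(M)},
\]
with $\sup\varnothing=0$. If $\tau>\kappa(\rho)$, then at every level $\alpha$ some valid bound exceeds $\rho$ with probability tending to one under $P$. If $\tau<\kappa(\rho)$, then $\rho$ is a barrier.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:achieve} and~\ref{thm:hard}. By lower semicontinuity in $M$, a law $q$ with $S\sim\mu$ is quiet exactly when the inner infimum is at least $\tau$.
\end{proof}

Thus $\kappa(\rho)d$ is the critical sample size for certifying that every model in $\F$ has risk above $\rho$.

\section{Examples}\label{sec:examples}

\subsection{Example: linear models}

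Let $\F$ consist of all linear functions of the covariates, so that $k=1$. We consider the squared loss $(z-y)^2$, with $\E Y^2<\infty$. For $\mathcal Y=\{\pm1\}$ we also consider the logistic loss $\log(1+e^{-yz})$ and the zero/one loss $\one\{yz\le0\}$.

\begin{theorem}\label{thm:linear}
Let $\mu$ be any law as in Section~\ref{sec:setup} for which $R_P(\F)>0$.
\begin{enumerate}[(a)]
\item If $\tau<1$, the certifiable risk is $0$ for all three losses. The barrier property \eqref{eq:barrier} holds even with $\eps=0$.
\item If $\tau>1$, the certifiable risk for the squared and logistic losses is $R_P(\F)$.
\item If $\tau>1$, the certifiable risk for the zero/one loss is
\begin{equation}\label{eq:zeroone}
\min_{q\in\K_\tau}\ \min_{|a|^2+b^2=1}q\{Y(a^\top X^0+bT)<0\}\ \in\ \Bigl(0,\ \frac{1-1/\tau}{2}\Bigr].
\end{equation}
\end{enumerate}
\end{theorem}

For least squares, the hardness result of \citet{MLB} for $n\ll d$ is therefore one side of a jump at $n=d$. For classification, the theorem separates falsification from interpolation. Random labels are linearly separable with high probability for all $\tau<2$ \citep{Cover}. Under a logistic model the separability threshold is larger, and it tends to infinity with the signal strength \citep{CS}. The falsification threshold stays at $\tau=1$. Between the two thresholds the logistic training error is zero, yet a distribution-free bound recovers the entire model class risk.

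\subsection{Example: neural networks}

Corollary~\ref{cor:main} applies to networks of fixed width and depth with a Lipschitz activation, weight vectors and biases of bounded norm, and a bounded Lipschitz loss.

It also determines the answer for two-layer networks of unlimited width. Let $\F_k$ consist of the functions $\sum_{j\le k}a_j\sigma(w_j^\top x)$ with $\sum_j|a_j|\le1$ and $|w_j|\le1$, where $\sigma$ is bounded and Lipschitz, and let $\F_\infty=\bigcup_k\F_k$. Sampling $k$ units at random \citep{Barron} shows that $0\le R_Q(\F_k)-R_Q(\F_\infty)\le C/\sqrt k$ for every $Q$. A bound valid for $\F_\infty$ is valid for $\F_k$, and the converse holds after subtracting $C/\sqrt k$. So the certifiable risk of $\F_\infty$ is the infimum over $k$ of that of $\F_k$.

Exact certification at a finite ratio $n/d$ does not require convexity. Write a model in $\F^{(k_0+k)}$ as $f=g(A^\top x^0+B^\top t)$, so that $B$ is the weight it places on irrelevant directions.

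\begin{corollary}\label{cor:smooth}
Suppose that $r$ is continuous and finite, and that the functions $z\mapsto\ell(g(z),y)$ have uniformly bounded Hessians. Suppose also that, for some $c>0$, every $f\in\F^{(k_0+k)}$ satisfies $R_{\gamma_k\otimes\mu}(f)\ge R_P(\F)+c|B|^2$. Then there is a finite $\tau_0$ such that the certifiable risk equals $R_P(\F)$ for all $\tau\ge\tau_0$.
\end{corollary}

Under these conditions, $O(d)$ observations and a holdout set suffice to certify that a nearly optimal model is nearly optimal. The error of the certificate vanishes as $d\to\infty$ at a fixed ratio $n/d$.

\section{Discussion}\label{sec:discussion}

Training error reflects which projections can occur in a sample from $P$. Certifiable risk reflects which projections can occur in a \emph{population} whose samples look like those from $P$. The second requirement is much stronger. For instance, it forces $\E[T\mid S]=0$, so it excludes the spurious correlations that drive overfitting. We have identified the laws that meet it as $\K_\tau$.

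\subsection{Related literature}

\paragraph{Falsification and property testing.}
Besides \citet{MLB}, the closest results concern the order of the sample complexity. \citet{KV} show that order $d$ observations are needed to estimate the unexplained variance of a linear model with unknown covariance. \citet{BFH} prove lower bounds for distribution-free testing in terms of VC-type dimensions. \citet{CFHPS} show that testing halfspaces takes $\Theta(d/\eps)$ samples in the worst case, so that checking for interpolation is optimal in order. Theorem~\ref{thm:linear} shows that at a given Gaussian design this check loses a factor of two for random labels, and an arbitrarily large factor for strong signals. Requiring soundness everywhere and completeness at a reference distribution is also the principle of testable learning \citep{RV,GKK}.

\paragraph{Projection pursuit.}
\citet{BKN} and \citet{MZ} study the empirical laws of projections of a Gaussian sample when $n\asymp d$. The latter express the limiting training error of multi-index classes as a minimum over these laws, and give inner and outer bounds on that set. Corollary~\ref{cor:main} is the counterpart for certification, with the set determined exactly.

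\paragraph{Planted models.}
The term ``quiet'' comes from \citet{KZ}. The function $\tau\Psi_q-J$ is a replica-symmetric potential, of the kind that governs generalized linear models \citep{BKMMZ}, committee machines \citep{AMBKMZ} and low-rank matrix estimation \citep{Miolane}. Contiguity in spiked models is studied by \citet{PWBM} and \citet{EJ}. These works concern specified parametric models. We prove the bounds we need for $P_{V,q}$ directly. One uses an interpolation in the spirit of \citet{Guerra}, and the other uses the contact point method of \citet{Mourrat}.

\paragraph{Universality.}
\citet{HL} and \citet{MS} compare free energies under Gaussian and non-Gaussian designs by replacing or interpolating observations. This requires projections along all relevant directions to be nearly Gaussian, which can fail; see \citet{WHLFM} and \citet{YLTL}. We cannot assume such a property, so Lemma~\ref{lem:seminorm} constructs a large set of directions on which it holds. Its hypothesis is a testable version of the concentration of quadratic forms behind the Marchenko--Pastur law \citep{Yaskov}. Its proof uses stochastic localization, as developed by \citet{Eldan} and \citet{EM}.

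\subsection{Extensions and open questions}

We have answered the question of \citet{MLB} for multi-index classes at Gaussian designs, but not for arbitrary pairs $(\F,P)$. The case of $k$ growing with $d$, without the norm constraint used above, is not covered. Our procedure is built from the reference distribution $P$, including its relevant directions, and it would be useful to know the cost of learning these from the data. It also involves high-dimensional integrals, and we make no claim about efficient computation. How much risk can be certified in polynomial time remains open.

\appendix
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\section{Proofs for results in Section~\ref{sec:achieve}}

We use two standard facts throughout. The first is the Donsker--Varadhan formula $\KL(\nu\|\nu')=\sup_h\{\int h\,\mathsf d\nu-\log\int e^h\,\mathsf d\nu'\}$, in which $h$ may be restricted to compactly supported continuous functions. The second concerns a bounded random vector $\theta$ observed through $s\theta+\sqrt sG$, possibly with other data, where $G$ is an independent standard Gaussian. The posterior mean $b_s$ and covariance $\Sigma_s$ satisfy \citep{PP,EM}
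\begin{equation}\label{eq:loc}
\frac{\mathsf d}{\mathsf ds}\E|b_s|^2=\E|\Sigma_s|^2.
\end{equation}
Statements about sequences indexed by $d$ apply equally along subsequences. Constants $C$ do not depend on $d$.

\subsection{Consequences of passing the test}

\begin{lemma}\label{lem:screen}
We have $P^n(\A)\to1$. If $Q_d^n(\A)\ge\alpha$, then $Q_d$ can be changed by $o(1)$ in total variation so that this inequality still holds, the law of $S$ tends to $\mu$, and
\begin{gather}
|X|^2\le2d\ \text{ a.s.},\qquad \sup_{|A|\le1}\E|X^\top AX-\tr A|=o(\sqrt d),\label{eq:quad}\\
\limsup_{d\to\infty}\ \sup_{|b|\le1}\E\min\{(b^\top X)^2,L\}\le C_0\quad\text{for every }L>0.\label{eq:tight}
\end{gather}
\end{lemma}
\begin{proof}
We have $H_{ij}=((X_i^\top X_j)^2-|X_i|^2-|X_j|^2+d)/d^2$. Let $H_0$ be the off-diagonal part of $H$. Under $P$, we have $\max_i|H_{ii}-1|=O_P(\sqrt{\log d/d})$ and $\E H_{12}^4=O(d^{-4})$. Also, $\E[\Phi\otimes\Phi]$ is $2/d^2$ times the identity on symmetric matrices. Separating the terms with four distinct indices gives
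\[
\E\tr H_0^4\le n^4d^2(2/d^2)^4+O(n^3d^{-4})=O(1/d).
\]
So the first condition in \eqref{eq:test} holds with probability tending to one. The second does so by the usual bound on Gaussian matrices, and the last two by Markov's inequality.

Now condition $Q_d$ on the event $\bigl||\Phi(X)|^2-1\bigr|\le d^{-1/10}$. This event has probability at least $\alpha^{1/n}$, and the conditioning does not decrease $Q_d^n(\A)$. Afterwards $|\Phi|^2\le2$ and $|X|^2\le2d$. The claim about $S$ and \eqref{eq:tight} follow from Hoeffding's inequality, since $\A$ constrains the corresponding empirical means.

Let $\lambda=\sup_{|A|\le1}\E\langle A,\Phi\rangle^2$. For a maximizing $A$, the sum $\sum_i\langle A,\Phi(X_i)\rangle^2$ has mean $n\lambda$ and variance at most $2n\lambda$. On $\A$ it is at most $\|H\|\le2$. Hence $\lambda=O(1/n)$.

Take any $A=A_d$ with $|A|\le1$. Put $\sigma(x)=\operatorname{sign}\langle A,\Phi(x)\rangle$ and $m=\E[\sigma\Phi]$. The U-statistic $U=\sum_{i\ne j}\sigma(X_i)\sigma(X_j)H_{ij}$ satisfies
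\[
\E U=n(n-1)|m|^2,\qquad \operatorname{Var}U\le4n^3\lambda|m|^2+4n^2\lambda=O(\E U+n).
\]
On $\A$ we have $|U|\le2nd^{-1/10}$, so Chebyshev's inequality forces $\E U=o(n)$. Therefore $\E|X^\top AX-\tr A|=d\langle A,m\rangle\le d|m|=o(\sqrt d)$.
\end{proof}

\subsection{A large set of Gaussian directions}

\begin{lemma}\label{lem:clt}
Assume \eqref{eq:quad} and fix $\eta>0$. Let $\theta$ be a random unit vector in $\R^d$ with any law, independent of $X$. There is $s\in[\eta d,2\eta d]$ such that, with $O=s\theta+\sqrt sG$ and $b=\E[\theta\mid O]$, for every $t\in\R$,
\[
\E\Bigl|\E\bigl[e^{it(\theta-b)^\top X}\mid O,X\bigr]-e^{-t^2(1-|b|^2)/2}\Bigr|\to0.
\]
The convergence is uniform in the law of $\theta$.
\end{lemma}
\begin{proof}
Take any sequence of laws. Write $b(o)$ and $\Sigma(o)$ for the posterior mean and covariance. By \eqref{eq:loc} we can choose $s$ with $\E|\Sigma(O)|^2\le1/(\eta d)$. Put
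\[
e(o,x)=|x^\top\Sigma(o)x-\tr\Sigma(o)|+|\Sigma(o)x|.
\]
Applying \eqref{eq:quad} to $\Sigma$ and to $\Sigma^2$ gives $\E e(O,X)\to0$.

Replacing $O$ by $O+\lambda X$ shifts $G$ by $\lambda X/\sqrt s$, which has bounded norm. The Gaussian change of measure formula gives
\[
\E\bigl[e(O+\lambda X,X)\one\{|G^\top X|\le L\sqrt d\}\bigr]\le e^{|\lambda|L/\sqrt\eta+\lambda^2/\eta}\,\E e(O,X).
\]
The excluded event has probability at most $2/L^2$. Hence $\int_{-a}^ae(O+\lambda X,X)\,\mathsf d\lambda\to0$ in probability for every $a>0$.

The posterior given $O=o$ is the prior tilted by $e^{o^\top\theta}$. So $K(\lambda)=\log\E[e^{\lambda(\theta-b)^\top X}\mid O,X]$ satisfies $K(0)=K'(0)=0$ and $K''(\lambda)=X^\top\Sigma(O+\lambda X)X$. Moreover,
\[
\tr\Sigma(o)=1-|b(o)|^2,\qquad \partial_\lambda b(O+\lambda X)=\Sigma(O+\lambda X)X.
\]
It follows that $\int_{-a}^a|K''(\lambda)-(1-|b|^2)|\,\mathsf d\lambda\to0$, and so $K(\lambda)-\lambda^2(1-|b|^2)/2\to0$ in probability. Every subsequence has a further subsequence along which this holds almost surely for all rational $\lambda$. Since $|b|\le1$, the continuity theorem for moment generating functions and bounded convergence finish the proof.
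\end{proof}

\begin{lemma}\label{lem:seminorm}
Assume \eqref{eq:quad} and \eqref{eq:tight}, and suppose that $\xi_d=(V_d^\top X,S)$ converges in law to $q$. There are seminorms $\|\cdot\|_{(d)}\le|\cdot|$ on $\R^d$ with the following properties.
\begin{enumerate}[(i)]
\item If $\theta$ is uniform on the unit sphere, then $\|\theta\|_{(d)}\to0$ in probability.
\item If $\|a_d\|_{(d)}\to0$ and $|a_d|\to\sigma<\infty$, then $(\xi_d,a_d^\top X)$ converges in law to $q\otimes\mathcal N(0,\sigma^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\omega\in\{\pm1,\pm i\}$, a rational vector $u$, and rationals $t$ and $\eps>0$. Define
\[
\chi(a)=e^{t^2|a|^2/2}\operatorname{Re}\E\bigl[\omega e^{iu^\top\xi_d+ita^\top X}\bigr],\qquad B_d=\{a:|a|=1,\ \chi(a)\ge\chi(0)+\eps\}.
\]
We first construct seminorms that satisfy (i) and are bounded below on $B_d$. If $B_d$ is empty, take the zero seminorm.

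By \eqref{eq:tight}, for large $d$ we have $|\chi(b)-\chi(0)|\le\eps/4$ on a ball of fixed radius. Since $\chi$ is bounded, $|\chi(b)-\chi(0)|\le\eps/4+C|b|^2$ on the unit ball. Fix $\eta>0$, and let $\theta$ have any law on $B_d$, independently of $(X,S)$. Lemma~\ref{lem:clt} gives $\E\chi(\theta)=\E\chi(b)+o(1)$. Thus, for large $d$,
\[
\E|b|^2\ge c:=\eps/(2C).
\]
The constant $c$ depends on neither $\eta$ nor the law of $\theta$. By \eqref{eq:loc}, the inequality persists at $s=2\eta d$, the value we use from now on.

Consider the payoff $\E[\theta^\top\beta(s\theta+\sqrt sG)]$, where $\beta$ maps $\R^d$ to the unit ball. It is bilinear in $\beta$ and the law of $\theta$, and weak-$*$ continuous on the compact convex set of such maps. Against each law on $B_d$, the posterior mean earns at least $c$. By the minimax theorem \citep{Fan}, a single $\beta$ earns at least $c$ against every $a\in B_d$. In particular, $\P\{a^\top\beta(sa+\sqrt sG)\ge c/2\}\ge c/2$. The likelihood ratio for the shift by $sa$ has second moment $e^s$, so Cauchy--Schwarz gives
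\[
\P\{a^\top\beta(\sqrt sG)\ge c/2\}\ge(c/2)^2e^{-2\eta d}.
\]
With $p=\sqrt\eta\,d$, define the seminorm $a\mapsto(\E|a^\top\beta(\sqrt sG)|^p)^{1/p}$. On $B_d$ it is at least $(c/2)^{1+2/p}e^{-2\sqrt\eta}\ge c/4$, for small $\eta$ and large $d$. Its value at a uniform unit vector has $L^p$ norm at most $C\sqrt{p/d}=C\eta^{1/4}$. Letting $\eta\to0$ slowly with $d$ gives the required seminorms.

Enumerate the countably many tuples $(\omega,u,t,\eps)$, and let $\|\cdot\|_{(d)}$ be the sum of their seminorms with weights $2^{-j}$. Then (i) holds. Unit vectors with $\|a_d\|_{(d)}\to0$ eventually lie outside each $B_d$. So the joint characteristic function in (ii) converges at rational points, and \eqref{eq:tight} supplies tightness. The case $\sigma>0$ follows by scaling, and the case $\sigma=0$ follows from \eqref{eq:tight}.
\end{proof}

\begin{lemma}\label{lem:compare}
In the setting of Lemma~\ref{lem:seminorm}, let $\psi$ be a density with $\log\psi$ bounded and continuous. Then
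\[
\E_{Q_d^n}\log\Lambda(\psi)\ge\E_{\bar P_q}\log\Lambda(\psi)-o(d).
\]
\end{lemma}
\begin{proof}
Write $V=V_d$ and $W^\perp=(I-VV^\top)W$. Let $\Theta$ be the set of $W\in\St_{d,k}$ for which every column of $W^\perp$ has seminorm at most $\eta_d$. Property (i) also holds on the sphere of $V^\perp$, since $|V^\top\theta|\to0$ in probability. So, if $\eta_d\to0$ slowly, a uniform orthogonal map fixing $V$ moves any given $W$ into $\Theta$ with probability at least $1-\eta_d$.

Let $\Lambda_\Theta\le\Lambda$ be the integral restricted to $\Theta$. The law $P_{V,q}$ is invariant under these maps, so $\E_{P_{V,q}^n}[\Lambda_\Theta/\Lambda]\ge1-\eta_d$. Both logarithms are bounded in absolute value by $Cn$. Therefore
\[
\E_{P_{V,q}^n}\log\Lambda_\Theta=\E_{P_{V,q}^n}\log\Lambda-o(d)=\E_{\bar P_q}\log\Lambda-o(d).
\]

For each fixed $j$, we claim that
\begin{equation}\label{eq:moments}
\sup_{W_1,\dots,W_j\in\Theta}\Bigl|(\E_{Q_d}-\E_{P_{V,q}})\prod_{a=1}^j\psi(W_a^\top X,S)\Bigr|\to0.
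\end{equation}
To see this, take any sequence of tuples. Pass to a subsequence along which the matrices $V^\top W_a$ and $(W_a^\perp)^\top W_b^\perp$ converge. Every fixed linear combination of the columns of the $W_a^\perp$ has seminorm tending to zero. By (ii) and the Cram\'er--Wold device, $(V^\top X,S,((W_a^\perp)^\top X)_{a\le j})$ has the same limit under both distributions. This proves \eqref{eq:moments}.

Now replace the observations from $Q_d$ by observations from $P_{V,q}$, one at a time. Given the other observations, each replacement changes the mean of $\log\Lambda_\Theta$ by the change in the mean of $\log\int\psi(W^\top X,S)\,\nu(\mathsf dW)$, for some probability measure $\nu$ on $\Theta$. Approximating the logarithm by polynomials on $[\inf\psi,\sup\psi]$ and using \eqref{eq:moments}, we see that this change is $o(1)$ uniformly in $\nu$. Summing over the $n$ replacements completes the proof.
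\end{proof}

\subsection{The evidence in a planted sample}

\begin{lemma}\label{lem:rs}
If $S\sim\mu$ and $\E|T|^2<\infty$ under $q$, then for each $0\preceq M\prec I$,
\[
\KL(\bar P_q\|P^n)\ge n\Psi_q(M)-dJ(M)-o(d).
\]
\end{lemma}
\begin{proof}
The left side is $D(\bX\mid\mathbf S)$, where $\mathbf S=(S_i)_{i\le n}$, and we may assume that it is finite. We reveal the columns $x_1,\dots,x_d$ of $\bX$ in turn, and show that each costs at most $J(M)+o(1)$. In this proof $T$ denotes an $n\times k$ matrix, the operation $T\mapsto T_M$ acts on rows, and $N=(I-M)^{1/2}$.

\paragraph{Step 1: removing one column.}
Suppose that the matrix of the last $p$ columns has the representation
\begin{equation}\label{eq:rep}
\bX^{(p)}=TV^\top+G(I-VV^\top),
\end{equation}
with $V$ uniform on $\St_{p,k}$ and $G$ standard Gaussian. Here $V$, $G$ and $(O,T)$ are independent, where $O=O_p=(\mathbf S,x_1,\dots,x_{d-p})$. This holds for $p=d$.

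Let $v^\top$ be the first row of $V$ and let $C_v=I-vv^\top$. The other rows form the matrix $\tilde VC_v^{1/2}$, where $\tilde V$ is uniform on $\St_{p-1,k}$ and independent of $v$. Let $x$ be the first column of $\bX^{(p)}$, and let $T'=\bX^{(p-1)}\tilde V$. The span of $e_1$ and $(0;\tilde V)$ contains $V$ and one further orthogonal direction. Projecting \eqref{eq:rep} onto this span gives
\begin{equation}\label{eq:split}
x=Tv+\sqrt{1-|v|^2}\,g,\qquad T'=TC_v^{1/2}-gv^\top,
\end{equation}
with $g\sim\gamma_n$ independent of $(O,T,V)$. The projection onto the orthogonal complement is independent Gaussian noise. So \eqref{eq:rep} holds for $p-1$, with $(O,x)$, $T'$ and $\tilde V$.

Denote the successive matrices $T$ by $T^{(p)}$. Since $|T^{(p)}|^2\le k\|\bX\|^2$, the variables $|T^{(p)}|^2/d$ are uniformly integrable. Put
\[
a_p=D(x_1,\dots,x_{d-p}\mid\mathbf S)+D(T^{(p)}_M\mid O_p),\qquad\text{so that}\quad a_d=n\Psi_q(M).
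\]
Fix $\eps\in(0,1/2)$. In Steps 2 and 3 we prove that, uniformly in $p\ge\eps d$,
\begin{equation}\label{eq:onestep}
a_{p-1}-a_p=D(x,T'_M\mid O)-D(T_M\mid O)\ge-J(M)-o(1).
\end{equation}

\paragraph{Step 2: the loss from changing $T$.}
Let $N_v=(N^2+M^{1/2}vv^\top M^{1/2})^{1/2}$. By \eqref{eq:split}, we may write
\[
U':=T'_M=TC_v^{1/2}M^{1/2}+\Gamma N_v,
\]
with $\Gamma$ standard Gaussian and independent of $(O,T,v)$. Set $U=TM^{1/2}+\Gamma N$, a copy of $T_M$. Let $h$ be the log density of $U$ given $O$ with respect to the standard Gaussian law. Define
\[
\Xi(u)=(T-uM^{1/2})N^{-2},\qquad Z(u)=\E[\Xi(u)\mid O,U=u].
\]
Differentiating the Gaussian mixture gives $\nabla h=ZM^{1/2}$ and $\nabla^2h\succeq-CI$. Hence
\begin{equation}\label{eq:semiconvex}
h(u')\ge h(u)+\langle Z(u)M^{1/2},u'-u\rangle-C|u'-u|^2.
\end{equation}
We have $\E vv^\top=I/p$ and $\E|v|^4=O(d^{-2})$, so $\E|U'-U|^2=O(1/d)$. Expanding the two square roots gives
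\[
\E C_v^{1/2}=I-\frac{I}{2p}+O(d^{-2}),\qquad \E N_v=N+\frac{MN^{-1}}{2p}+O(d^{-2}).
\]
Since $\Xi(U)=T-\Gamma N^{-1}M^{1/2}$, it follows that
\[
\E[U'-U\mid O,T,\Gamma]=-\frac{\Xi(U)M^{1/2}}{2p}+O\bigl(d^{-2}(|T|+|\Gamma|)\bigr).
\]
With $R(u)=Z(u)^\top Z(u)/p$ and $R=R(U)$, inequality \eqref{eq:semiconvex} now yields
\begin{equation}\label{eq:loss}
\E h(U')\ge D(U\mid O)-\tfrac12\E\tr(MR)-o(1).
\end{equation}
Both $|\Xi(U)|^2/d$ and $\tr R$ are uniformly integrable.

\paragraph{Step 3: the gain from observing $x$.}
Fix $L>0$, and put
\[
K(u)=\bigl\{I_n-(I_n+Z(u)Z(u)^\top/p)^{-1}\bigr\}\one\{\tr R(u)\le L\}.
\]
This matrix is positive semidefinite and has rank at most $k$, and $\log\det(I-K)$ is bounded. The Donsker--Varadhan inequality gives
\begin{equation}\label{eq:dv}
D(x,U'\mid O)\ge\E\bigl[h(U')+\tfrac12x^\top K(U')x+\tfrac12\log\det(I-K(U'))\bigr].
\end{equation}
Let $w=N_v^{-1}M^{1/2}v$. Regressing $g$ on $\Gamma$ gives $g=-\Gamma w+\sqrt{1-|w|^2}\,g'$, with $g'\sim\gamma_n$ independent of $(O,T,v,\Gamma)$. Put $\tilde x(u)=\Xi(u)v+g'$. Substituting in \eqref{eq:split}, we find
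\[
|x-\tilde x(U')|\le C\bigl(|v|^3|\Gamma|+|v|^2|g'|+|v||U'-U|\bigr)=o_P(1).
\]
Given $(O,T,v,g')$, the divergence between the Gaussian laws of $U'$ and $U$ is at most $C|v|^4(|T|^2+n)$, whose mean tends to zero. So $|K(U')^{1/2}x|$ and $|K(U)^{1/2}\tilde x(U)|$ can be coupled to differ by $o_P(1)$. The square of the latter is uniformly integrable, because $K$ has bounded rank and norm. Truncating the squares therefore gives
\[
\E\,x^\top K(U')x\ge\E\,\tilde x(U)^\top K(U)\tilde x(U)-o(1).
\]
We may likewise replace $U'$ by $U$ in the bounded last term of \eqref{eq:dv}. Since $v$ and $g'$ are independent of $(O,T,U)$, Jensen's inequality gives
\[
\E[\tilde x(U)\tilde x(U)^\top\mid O,U]\succeq I_n+Z(U)Z(U)^\top/p.
\]
Combining these facts with \eqref{eq:loss}, we obtain
\[
a_{p-1}-a_p\ge\tfrac12\E\bigl[(\tr R-\log\det(I+R))\one\{\tr R\le L\}-\tr(MR)\bigr]-o(1).
\]
The inequality $\tr B-\log\det B\ge k$, applied to $B=N(I+R)N$, reads
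\[
\tfrac12\bigl(\tr R-\log\det(I+R)-\tr(MR)\bigr)\ge-J(M).
\]
Letting $L\to\infty$ and using uniform integrability proves \eqref{eq:onestep}.

\paragraph{Step 4: the last columns.}
Stop at $p=\lceil\eps d\rceil$. Let $\hat V$ be the point nearest to $V$ in an $\eps$-net of $\St_{p,k}$ with at most $(3\sqrt k/\eps)^{pk}$ elements. Conditioning on $\hat V$ increases a divergence by at most the entropy of $\hat V$. By data processing,
\[
D\bigl((\bX^{(p)}\hat V)_M\mid O\bigr)\le D(\bX^{(p)}\mid O,\hat V)\le D(\bX^{(p)}\mid O)+pk\log(3\sqrt k/\eps).
\]
We have $|\bX^{(p)}\hat V-T|\le\eps\|\bX\|$. Using $h$ as a test function together with \eqref{eq:semiconvex}, the left side is at least $D(T_M\mid O)-C\eps d$, with $C$ independent of $\eps$. Thus $D(\bX\mid\mathbf S)\ge a_p-C\eps d\log(1/\eps)$. Sum \eqref{eq:onestep}, and let $\eps\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:proj}}

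Modify $Q_d$ as in Lemma~\ref{lem:screen}, which does not change the limit points. The laws $(Q_d)_{V_d}$ are then tight, and any limit $q$ has $S\sim\mu$ and $\E|T|^2\le kC_0$. Pass to a subsequence converging to $q$, and suppose that $\tau\Psi_q(M)>J(M)$ for some $M$.

Choose $c<1$ so that $M'=M/c\prec I$ and $\tau\Psi_q(M)>J(M')$. Let $q'$ be the law of $(T_{cI},S)$. It has finite divergence from $\gamma_k\otimes\mu$, and $\Psi_{q'}(M')=\Psi_q(M)$. By Lemma~\ref{lem:seminorm}(i), there are $W_d\in\St_{d,k}$ orthogonal to $V_d$ whose columns have seminorm tending to zero. By (ii), the projections of $Q_d$ along $\sqrt c\,V_d+\sqrt{1-c}\,W_d$ converge to $q'$.

Let $q_m$ be the law with density $\psi_m$, so that $\Lambda(\psi_m)=\mathsf d\bar P_{q_m}/\mathsf dP^n$. Lemma~\ref{lem:compare}, data processing and Lemma~\ref{lem:rs} give
\begin{align*}
\E_{Q_d^n}\log\Lambda(\psi_m)&\ge\KL(\bar P_{q'}\|P^n)-\KL(\bar P_{q'}\|\bar P_{q_m})-o(d)\\
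&\ge n\Psi_{q'}(M')-dJ(M')-n\KL(q'\|q_m)-o(d).
\end{align*}
By the Donsker--Varadhan formula, $\inf_m\KL(q'\|q_m)=0$. So for some fixed $m$ this expectation grows linearly in $d$. Changing one observation changes $\log\Lambda(\psi_m)$ by $O(1)$, so its variance is $O(d)$. Hence the last condition in \eqref{eq:test} fails with probability tending to one, contradicting $Q_d^n(\A)\ge\alpha$.\qed

\section{Proofs for results in Section~\ref{sec:hard}}

Call $q$ \emph{regular} if $q\in\K_{\tau'}$ for some $\tau'>\tau$, and $q$ has a density $\psi(t,s)$ with respect to $\gamma_k\otimes\mu$ that is continuous in $t$ and bounded above and below by positive constants.

\subsection{Approximation by regular distributions}

\begin{lemma}\label{lem:convex}
If $\E|T|^2<\infty$ and $\bar T=\E[T\mid\bar T,S]$, then
\[
D(\bar T_M\mid S)\le D(T_M\mid S)+\tfrac12\|M^2(I-M)^{-1}\|\,\E|T-\bar T|^2.
\]
\end{lemma}
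\begin{proof}
Let $h(\cdot,s)$ be the log density of $\bar T_M$ given $S=s$ with respect to $\gamma_k$. Its Hessian is at least $-M(I-M)^{-1}$. Hence $\bar h(t,s)=\E h(M^{1/2}t+(I-M)^{1/2}G,s)$ has Hessian at least $-M^2(I-M)^{-1}$. We have $D(T_M\mid S)\ge\E\bar h(T,S)$ and $D(\bar T_M\mid S)=\E\bar h(\bar T,S)$. Expand $\bar h$ about $\bar T$. The linear term has mean zero.
\end{proof}

\begin{lemma}\label{lem:dense}
Regular laws are dense in $\K_\tau$.
\end{lemma}
\begin{proof}
Let $q\in\K_\tau$. Take a fine finite partition of the range of $S$, and resample $S$ from $\mu$ within its cell. This changes $q$ arbitrarily little and does not increase $\Psi_q$. The law of $T$ given $S$ now depends only on the cell.

Fix $c<1$ close to $1$. Let $\bar T$ be the conditional mean of $T$ given $S$ and a fine finite partition of the range of $T$. It takes finitely many values. Since $J(cM)\le c^2J(M)$ and $\|M\|^2\le4J(M)$, Lemma~\ref{lem:convex} shows that the law $q'$ of $(\bar T_{cI},S)$ satisfies
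\[
\Psi_{q'}(M)=D(\bar T_{cM}\mid S)\le\Bigl(\frac{c^2}\tau+\frac{2\E|T-\bar T|^2}{1-c}\Bigr)J(M).
\]
For a fine enough partition, the factor is less than $1/\tau$. On each cell, $q'$ is a finite mixture of Gaussians with covariance $(1-c)I$, so its density is bounded and continuous in $t$. Then $cq'+(1-c)\gamma_k\otimes\mu$ is regular and close to $q$.
\end{proof}

\subsection{The planted direction cannot be estimated}

\begin{lemma}\label{lem:overlap}
Let $q$ be regular. Draw $V$ uniformly, then a sample from $P_{V,q}^n$, and then $W$ from the posterior of $V$. Then $\E|V^\top W|^2\to0$.
\end{lemma}
\begin{proof}
Suppose that we see $j$ observations, together with $O_R=\sqrt d\,VR^{1/2}+G$, where $R\succeq0$ is $k\times k$ and $G$ is standard Gaussian. Let $f(j,R)$ be $1/d$ times the log likelihood ratio of these data against $P^j\otimes\gamma_{dk}$, and let $F=\E f$. Write $\langle\cdot\rangle$ for the average over independent posterior draws $W,W_1,W_2,\dots$. Put $\bar V=\langle W\rangle$ and $\hat M=\bar V^\top\bar V$, and let $\Sigma$ be the posterior covariance of $W\in\R^{dk}$.

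\paragraph{Step 1: basic identities.}
Convexity of the divergence gives $0\le F(j,R)\le C+\frac12\tr R$ for $j\le n+1$. The I-MMSE formula \citep{GSV,PP} and \eqref{eq:loc} give
\begin{equation}\label{eq:immse}
\nabla_RF=\tfrac12\E\hat M,\qquad \partial_\eps^2F(j,R+\eps I)\big|_{\eps=0}=\tfrac d2\E|\Sigma|^2.
\end{equation}
The law of $f$ given $V$ does not depend on $V$. Changing one observation changes $f$ by $O(1/d)$, and $f$ is $O(d^{-1/2})$-Lipschitz in $G$. So $\operatorname{Var}f=O(1/d)$ for bounded $R$. By the chain rule,
\[
\delta_j(R):=d\{F(j+1,R)-F(j,R)\}=\E\,\KL(\langle P_{W,q}\rangle\|P),
\]
and by Jensen's inequality this is nondecreasing in $j$. Expanding about $\bar V$ gives
\begin{equation}\label{eq:thermal}
\langle|W_1^\top W_2-\hat M|^2\rangle\le C\|\Sigma\|.
\end{equation}

Define
\[
\varphi(\sigma,R)=\tfrac12\{\tr R-\sigma\log\det(I+R/\sigma)\},\qquad M_\varphi=R(\sigma I+R)^{-1}.
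\]
Direct differentiation gives $2\nabla_R\varphi=M_\varphi$ and $-\partial_\sigma\varphi=J(M_\varphi)$.

When $j=0$, symmetry places the columns of $\bar V$ in the column span of $O_R$. The projection of $V$ onto this span is $O_R(I+R)^{-1}R^{1/2}/\sqrt d+o_P(1)$. Hence $\hat M\to R(I+R)^{-1}$ in probability. By \eqref{eq:immse}, $F(0,R)\to\varphi(1,R)$ locally uniformly.

\paragraph{Step 2: concentration at a contact point.}
Let $\sigma_j=1-j/(\tau'd)$, which is bounded away from zero for $j\le n$ and large $d$. Fix $\eta>0$, on which constants may now depend. Put
\[
m_j=\max_{R\succ0}\bigl\{F(j,R)-\varphi(\sigma_j,R)-\eta(\tr R-\log\det R)\bigr\}.
\]
By the bounds on $F$, the maximizers lie in a compact subset of $\{R\succ0\}$ that does not depend on $j$ or $d$. By Step 1, $m_0\le o(1)$. Let $R$ be a maximizer at step $j$, and evaluate $M_\varphi$ at $(\sigma_j,R)$. The first- and second-order conditions give
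\begin{equation}\label{eq:contact}
\bar M:=\E\hat M=M_\varphi+2\eta(I-R^{-1}),\qquad \E|\Sigma|^2\le C/d.
\end{equation}

We next show that $\hat M-\bar M\to0$. Let $0\preceq A\preceq I$ and $\eps\le1$. Observe in addition the process $u\sqrt d\,VA^{1/2}+B_u$ for $0\le u\le\eps$, where $B$ is a Brownian motion. This is equivalent to raising $R$ to $R+uA$, and we index the corresponding quantities by $u$. It\^o's formula for the likelihood ratio gives
\[
f_\eps-f_0=\frac12\int_0^\eps\tr(A\hat M_u)\,\mathsf du+O_{L^2}(d^{-1/2}).
\]
Since $\bar V_u$ is a martingale, maximality of $R$ gives
\[
\int_0^\eps\E|(\bar V_u-\bar V_0)A^{1/2}|^2\,\mathsf du=2\{F(j,R+\eps A)-F(j,R)\}-\eps\tr(A\bar M)\le C\eps^2.
\]
So replacing $\hat M_u$ by $\hat M_0$ in the first integral costs $O(\eps^{3/2})$ in $L^1$. As $f_0$ and $f_\eps$ have variance $O(1/d)$,
\[
\E|\tr A(\hat M-\bar M)|\le C\sqrt\eps+C/(\eps\sqrt d).
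\]
Take $\eps=d^{-1/3}$. Together with \eqref{eq:thermal} and \eqref{eq:contact}, this gives $\E\langle|W_1^\top W_2-\bar M|^2\rangle\to0$, uniformly in $j$.

\paragraph{Step 3: the increment.}
For each $l$, the quantity $\E_P\prod_{a\le l}\psi(W_a^\top X,S)$ is a continuous function of the matrices $W_a^\top W_b$. When these equal $M$ for all $a\ne b$, it is the $l$th moment under $\gamma_k\otimes\mu$ of
\[
(u,s)\mapsto\E\,\psi(M^{1/2}u+(I-M)^{1/2}G,s),
\]
which is the density of $(T_M,S)$. Approximating $x\log x$ by polynomials, we deduce from Step 2 that $\delta_j(R)=\Psi_q(\bar M)+o(1)$. Here $\Psi_q$ is extended continuously to $0\preceq M\preceq I$; let $\omega$ be its modulus of continuity.

By \eqref{eq:contact}, $\bar M$ and $M_\varphi$ commute, and their minimum in a common eigenbasis is within $2\eta$ of $\bar M$. Quietness at ratio $\tau'$ and monotonicity of $J$ give $\Psi_q(\bar M)\le J(M_\varphi)/\tau'+\omega(2\eta)$. Using $R$ as a candidate at step $j-1$, and $\delta_{j-1}\le\delta_j$, we obtain
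\[
d(m_j-m_{j-1})\le\delta_j(R)-J(M_\varphi)/\tau'+o(1)\le\omega(2\eta)+o(1).
\]
Sum over $j$, let $d\to\infty$, and then let $\eta\to0$. For every $R\succ0$ we get
\[
\limsup_{d\to\infty}F(n,R)\le\varphi(1-\tau/\tau',R)\le\frac{\tr R^2}{4(1-\tau/\tau')}.
\]

\paragraph{Step 4: removing the side information.}
The function $e(u)=F(n,uI)$ is convex and nonnegative. So, for fixed $\eps>0$, we have $e'(\eps)\le e(2\eps)/\eps\le C\eps+o(1)$. Since $0\le e'\le k/2$, \eqref{eq:immse} provides $u\in(0,\eps)$ at which $\E|\Sigma|^2\le k/(\eps d)$ and $\E\tr\hat M\le C\eps+o(1)$. At this $u$, \eqref{eq:thermal} gives
\[
\E|\langle WW^\top\rangle|^2=\E\langle|W_1^\top W_2|^2\rangle\le C\eps+o(1).
\]
By Jensen's inequality, the left side does not increase when $O_R$ is discarded. Finally, $(V,W)$ has the law of $(W_1,W_2)$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contig}}

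Let $q$ be regular with density $\psi$. We first show that $\Lambda(\psi)=\mathsf d\bar P_q/\mathsf dP^n$ is uniformly integrable under $P^n$.

Put $\Delta=\E[TT^\top\mid S]-I$, which is bounded. Recall that $\E[T\mid S]=0$, and that the Gaussian law minimizes the divergence from $\gamma_k$ among laws with a given covariance. Applying quietness at $\eps M$ and letting $\eps\to0$ therefore gives
\[
\tau'\,\E\tr(\Delta M\Delta M)\le|M|^2\qquad\text{for all }M\succeq0.
\]
For a $k\times k$ matrix $B$ with singular value decomposition $\sum_a\sigma_au_aw_a^\top$,
\[
\tr(\Delta B\Delta B^\top)=\sum_{a,b}\sigma_a\sigma_b(u_a^\top\Delta u_b)(w_a^\top\Delta w_b).
\]
Use $2xy\le x^2+y^2$ and the previous bound with $M=(BB^\top)^{1/2}$ and $M=(B^\top B)^{1/2}$. This shows that the mean of the trace is at most $|B|^2/\tau'$. With $B=V^\top W$, the Hermite expansion of $\psi$ now gives
\[
\E_P[\psi(V^\top X,S)\psi(W^\top X,S)]=1+\tfrac12\E\tr(\Delta B\Delta B^\top)+O(|B|^3)\le\exp\Bigl(\frac{|B|^2}{2\tau'}+C|B|^3\Bigr).
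\]
For uniform $W$, the matrix $B$ has density $c_d\det(I-B^\top B)^{(d-2k-1)/2}$ on $\{\|B\|<1\}$ \citep{Eaton}. Here $c_d=O(d^{k^2/2})$, and the determinant is at most $e^{-|B|^2}$.

Let $\Lambda_V$ be the part of the integral $\Lambda(\psi)$ over $\{|V^\top W|\le\eps\}$. Since $\tau<\tau'$, for a small fixed $\eps$ we have
\[
\E_{P_{V,q}^n}\Lambda_V\le c_d\int_{|B|\le\eps}\exp\Bigl\{\Bigl(\frac n{2\tau'}+Cn\eps-\frac{d-2k-1}2\Bigr)|B|^2\Bigr\}\mathsf dB=O(1).
\]
By Lemma~\ref{lem:overlap}, $\Lambda_V/\Lambda(\psi)\to1$ in probability in the planted model. Thus $\Lambda(\psi)$ is tight under $\bar P_q$, which is the claimed uniform integrability. So $\bar P_q$ is contiguous to $P^n$.

For the other direction we use reverse hypercontractivity \citep{MOS}. Let $\mathsf N_\delta$ be the operator on a product probability space that resamples each coordinate independently with probability $\delta$. Then $\|\mathsf N_\delta f\|_{p'}\ge\|f\|_p$ for positive $f$, whenever $p'<p<1$ and $1-\delta\le(1-p)/(1-p')$. (For $f$ bounded above and below, the case of finite spaces extends to ours by martingale approximation.)

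The density $\psi^\delta=(1-\delta)\psi+\delta$ is again regular, and $\Lambda(\psi^\delta)=\mathsf N_\delta\Lambda(\psi)$. Taking $p=-p'=\delta/2$ gives
\[
\E_P\Lambda(\psi^\delta)^{-p}\le\bigl(\E_P\Lambda(\psi)^p\bigr)^{-1}=O(1),
\]
because $\Lambda(\psi)$ is uniformly integrable with mean one. So contiguity holds in both directions for $\psi^\delta$. These laws are dense in $\K_\tau$ by Lemma~\ref{lem:dense}.\qed

\section{Proofs for results in Section~\ref{sec:examples}}

\subsection{Proof of Theorem~\ref{thm:linear} (linear models)}

\paragraph{Part (a).}
Let $q_\eps$ be the law of $(\eps Y,S)$, where $S\sim\mu$. For $\eps>0$ we have $r(q_\eps)=0$ under each of the three losses. Take $d\ge n+2$. If $\bX$ is standard Gaussian and $v$ is a uniform unit vector, then given $\bX$ the vector $\bX v$ has density proportional to
\[
\det(\bX\bX^\top)^{-1/2}\bigl(1-t^\top(\bX\bX^\top)^{-1}t\bigr)_+^{(d-n-2)/2}.
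\]
Its marginal law is $\gamma_n$. By Bayes' rule and continuity in $t$, the ratio $\mathsf d\bar P_{q_\eps}/\mathsf dP^n$ is a constant times this expression times $e^{|t|^2/2}$, evaluated at $t=(\eps Y_i)_{i\le n}$. As $\eps\to0$ with $d$ fixed, Scheff\'e's lemma shows that it converges in $L^1$ to
\[
\Lambda_0=\det(\bX\bX^\top)^{-1/2}\big/\E\det(\bX\bX^\top)^{-1/2}.
\]
This is the determinant ratio that appears in \citet{MLB}. The determinant is a product of independent $\chi^2_j$ variables, $d-n<j\le d$. Hence $\E\Lambda_0^2$ and $\E\Lambda_0^{-1}$ both have the form $\prod_j(1+O(1/j))$, which is bounded when $\tau<1$. If $\eps=\eps_d\to0$ fast enough, then $\bar P_{q_\eps}$ and $P^n$ are mutually contiguous. Conclude as in Theorem~\ref{thm:hard}.

\paragraph{Part (b).}
Let $q\in\K_\tau$. Then $\E[T\mid S]=0$, and $T$ is not almost surely zero because $\tau>1$. For $(a,b)\ne0$, put $Z=a^\top X^0+bT$, so that $\E[Z\mid S]=a^\top X^0$. It follows that $Z$ is not almost surely zero. For binary labels we also have
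\begin{equation}\label{eq:nonsep}
q\{YZ<0\}>0.
\end{equation}
Indeed, otherwise $Ya^\top X^0\ge0$ almost surely, and $R_P(\F)>0$ forces $a=0$. Then $YbT$ is nonnegative with mean zero, which forces $T=0$.

Now let $q_j\to q$, and let $(a_j,b_j)$ be coefficients whose risks under $q_j$ are bounded. Use Skorokhod's representation and Fatou's lemma. If the coefficients were unbounded, a limiting direction would have $Z=0$ almost surely for the squared loss, or $YZ\ge0$ almost surely for the logistic loss. Both are impossible. Along a subsequence with $(a_j,b_j)\to(a,b)$, the lower limit of the risks is at least
\[
\E_q\ell(a^\top X^0+bT,Y)\ge\E\,\ell(a^\top X^0,Y)\ge R_P(\F),
\]
by Jensen's inequality. So $\underline r\ge R_P(\F)$ on $\K_\tau$, and $R_P(\F)$ is attainable by Theorem~\ref{thm:achieve}. It is a barrier by validity at $P$.

\paragraph{Part (c).}
The map $(q,a,b)\mapsto q\{YZ<0\}$ is lower semicontinuous. So the minimum $\rho$ in \eqref{eq:zeroone} is achieved, and $\underline r\ge\rho$ on $\K_\tau$. Thus $\rho$ is attainable, and it is positive by \eqref{eq:nonsep}. For the upper bound, take $(a,b)=(0,1)$ and the quiet law $(\tau^{-1}\delta_0+(1-\tau^{-1})\gamma_1)\otimes\mu$.

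The zero/one loss is upper semicontinuous. By Theorem~\ref{thm:hard}, it remains to show that $\inf_{\K_\tau}r\le\rho$, that is, to break the ties $Z=0$. Take a minimizer, with $b\ge0$ by symmetry. If $b=0$ there are no ties, so suppose that $b>0$. Mixing with $\gamma_1\otimes\mu$ at weight $\delta$, we may assume that $q\in\K_{\tau/(1-\delta)}$ and $q\{YZ<0\}\le\rho+\delta$.

Let $G\sim\gamma_1$ be independent of $(T,S)$, and let $\zeta=\E[G\mid\one\{G>x_0\}]$, where $\P\{G\le x_0\}=\delta$. Then $\zeta>0$ with probability $1-\delta$. For any $\eps>0$, the law $q'$ of $(T+\eps Y\zeta,S)$ therefore has $r(q')\le\rho+2\delta$. We check that $q'$ is quiet for small $\eps$.

For $m\ge1/2$, conditioning on $\zeta$ gives $\Psi_{q'}(m)\le\Psi_q(m)+m\eps^2/2$. For $m<1/2$, Lemma~\ref{lem:convex} gives
\[
\Psi_{q'}(m)\le D\bigl((T+\eps YG)_m\mid S\bigr)+m^2\eps^2.
\]
Given $S$, the variable $(T+\eps YG)_m$ has the law of $\lambda T_{m/\lambda^2}$, where $\lambda^2=1+m\eps^2$. Its divergence is
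\[
\Psi_q(m/\lambda^2)+\tfrac12(\lambda^2-1)\E T_{m/\lambda^2}^2-\log\lambda\le\Psi_q(m/\lambda^2)+Cm^2\eps^2.
\]
In both cases $\Psi_{q'}(m)\le(1-\delta)J(m)/\tau+Cm^2\eps^2$. Since $J(m)\ge m^2/4$, we have $q'\in\K_\tau$ for small $\eps$. Let $\delta\to0$.\qed

\subsection{Proof of Corollary~\ref{cor:smooth} (smooth models)}

Let $\tau\ge2$, $q\in\K_\tau$ and $m=1-1/\tau$. By Lemma~\ref{lem:basic}, $\E|T|^2\le C$ uniformly, so $\E|T-T_{mI}|^2\le C/\tau$. Also $\Psi_q(mI)\le k\log\tau/(2\tau)$. Apply the transport inequality $W_2^2(\nu,\gamma_k)\le2\KL(\nu\|\gamma_k)$ of \citet{Tal} conditionally on $S$. It couples $T$ with some $T^*\sim\gamma_k$, independent of $S$, so that $\E|T-T^*|^2\le C\log\tau/\tau$.

Expand the loss of $f=g(A^\top x^0+B^\top t)$ about $t=0$. Given $S$, the linear term has mean zero for both $T$ and $T^*$. The remainder has gradient of norm at most $C|B|^2|t|$. Hence
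\[
R_q(f)\ge R_{\gamma_k\otimes\mu}(f)-C|B|^2\sqrt{\log\tau/\tau}\ge R_P(\F)
\]
for all large $\tau$, uniformly in $f$. Since $r(\gamma_k\otimes\mu)=R_P(\F)$, the result follows from Corollary~\ref{cor:main}.\qed

\end{document}
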